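\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bJ}{\mathbf J}
\newcommand{\tB}{\widetilde B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strict overconvergence]{Strict overconvergence of differential modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Saha proved that the basic differential modular forms extend to the $\pi$-jet spaces of extensions with small ramification. They predicted that these forms are also overconvergent in the sense of Monsky and Washnitzer. We prove the prediction for $f^r$ and $f^{\sharp}$, on the $\pi$-jet spaces for all $\pi$. We disprove it for $f^{\partial}$, which has, modulo $p^m$, a pole of exact order $(p^m+p^{m-1}-2p)/(p-1)$ at every supersingular point. In every genus we determine all overconvergent elements of the algebra generated by $f^r$, $(f^{\partial})^{\pm1}$ and their Frobenius iterates.
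\end{abstract}
\maketitle

\section{Introduction}

The arithmetic differential equations of \cite{char,book} are given by $p$-adically convergent series in coordinates and their Fermat quotients. Buium and Saha \cite{BS} found that the main examples converge better than their definition requires, and they predicted a further convergence property. The aim of this paper is to decide exactly which of the examples have that property. We first fix terminology and state the results; the definitions of the forms are recalled in section 4.

\subsection{Review of notation and terminology \cite{char,book,BS}}
Let $p\ge5$ be a prime and let $R$ be the completed maximal unramified extension of $\mathbb Z_p$, with fraction field $K$, residue field $k$ and Frobenius lift $\phi$. The letter $\pi$ denotes a uniformizer of a finite extension $K_\pi$ of $K$, equipped with an automorphism extending $\phi$. The case $\pi=p$ is allowed. We write $R_\pi$ for the valuation ring and $\delta_\pi x=(\phi(x)-x^p)/\pi$. A hat denotes $p$-adic completion.

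Let $V\subset\mathbb A^d$ be smooth and affine over $R$, with coordinates $x=(x_1,\dots,x_d)$. The ring $\cO^r_\pi(V)$ of functions on the $\pi$-jet space of order $r$ is the completion of
\begin{equation}\label{jetalg}
R_\pi[x,\delta_\pi x,\dots,\delta_\pi^rx]/(\delta_\pi^iG:\ G|_V=0,\ 0\le i\le r).
\end{equation}
Its elements are the {\it $\delta_\pi$-functions} of order $r$. There is a natural inclusion
\begin{equation}\label{incl}
\cO^r_\pi(V)\longrightarrow\cO^r_p(V)\otimes_RR_\pi .
\end{equation}
We denote by $\cO^r_\pi(V)^\dagger\subset \cO^r_\pi(V)$ the weak completion of (\ref{jetalg}). This is the image of the power series over $R_\pi$ that converge on some polydisc of radius $>1$ in {\it all} the variables $x,\delta_\pi x,\dots,\delta^r_\pi x$. (The dagger has a different meaning in \cite{BM}.)

\subsection{Strict overconvergence}
Let $f\in\cO^r_p(V)$. Following \cite{BS}, we say that $f$ is {\it $\delta_\pi$-overconvergent} if $p^\nu f\in\cO^r_\pi(V)$ for some $\nu$, and that $f$ is {\it overconvergent} if $f\in\cO^r_p(V)^\dagger$. We call $f$ {\it strictly overconvergent} if
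$$\text{for every $\pi$ there is a $\nu$ such that } p^\nu f\in\cO^r_\pi(V)^\dagger .$$
This implies both overconvergence and $\delta_\pi$-overconvergence for all $\pi$. For elements of $\cO^r_p(V)[1/p]$ the three terms are applied after clearing denominators. For non-affine $V$ they are applied on every affine open subset.

\subsection{Main results}
Fix $N$ prime to $p$. Let $Y/R$ be either the modular curve $Y_1(N)$, $N>4$, in which case $g=1$, or the moduli scheme of principally polarized abelian schemes of dimension $g$ with symplectic level $N$ structure, $N\geq3$. Let $V\to Y$ be the bundle of frames of the Hodge bundle. A {\it $\delta_p$-modular function} on an open set $X\subset Y$ is a $\delta_p$-function on its preimage $V_X$. We call $X$ {\it ordinary} if it is affine and its special fibre is non-empty and contained in the ordinary locus.

The basic forms $f^1,f^2,\dots$ are defined on $Y$. The forms $f^\partial$ and $f_\partial=(f^\partial)^{-1}$ are defined on ordinary $X$. For $g>1$ all of these are $g\times g$ matrices. There are also forms $f^\sharp$ of weight $0$ attached to newforms of weight $2$.

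By \cite[Theorem 1.2]{BS}, if $g=1$ and $v_p(\pi)\ge\frac1{p-1}$, then $f^r$, $f^\partial$, $f_\partial$ and the forms $f^\sharp$ coming from $\Gamma_0(N)$ are $\delta_\pi$-overconvergent. Buium and Miller \cite{BM} removed the hypothesis on $\pi$, and also treated the Siegel forms $f^r$ and the $\delta_p$-characters of abelian schemes. In \cite[Remark 2.18]{BS} it is predicted that $f^r$, $f^\partial$ and $f^\sharp$ are overconvergent. Our first result strengthens the theorems of \cite{BS,BM} for $f^r$ and $f^\sharp$, and confirms the prediction for them.

\begin{theorem}\label{T1}
The following are strictly overconvergent:

1) the entries of $f^r$, for all $r\ge1$ and all $g\geq1$;

2) the form $f^\sharp$ attached to a rational newform of weight $2$ on $\Gamma_0(N)$;

3) the form $f^\sharp$ attached in \cite[Theorem 1.1]{BS} to a rational newform of weight $2$ on $\Gamma_0(Np)$ with $a_p=1$;

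4) the basic $\delta_p$-character of $\mathbb G_m$ and all $\delta_p$-characters of abelian schemes.
\end{theorem}

For $f^\partial$ the prediction is false, and the failure can be measured exactly. Let $I^r$ be the $K$-algebra generated by the entries of $\phi^if^j$ for $i+j\le r$. Let $I^r_{ord}$ be generated by $I^r$ and the entries of $\phi^if^\partial$ and $\phi^if_\partial$ for $i<r$. For $g=1$ these are the forms from which the isogeny covariant forms are built \cite{Barcau,book}.

Suppose $g=1$. Fix a supersingular point $s$, and let $f$ be a $\delta_p$-modular function on the ordinary locus. Let $\nu_m(f)$ be the order of its pole at $s$ modulo $p^m$. This is the least $n\in\mathbb Z$ such that $E_{p-1}^nf$ mod $p^m$ is regular along the fibre of the jet space over $s$. An overconvergent $f$ has $\nu_m(f)\le Cm$ for some constant $C$. Put
$$d_m=\frac{p^m+p^{m-1}-2}{p-1},\qquad\text{so that}\quad d_1=1,\quad d_{m+1}=pd_m+2 .$$

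\begin{theorem}\label{T2}
Assume $g=1$ and let $s$ be any supersingular point.

1) For all $m\ge1$ we have $\nu_m(f_\partial)=d_m$ and $\nu_m(f^\partial)=d_m-2$.

2) Let $f\in I^r_{ord}\setminus I^r$ be $p$-integral. There are integers $v,n$ such that
$$\nu_m(f)=d_{m-v}+n\quad\text{for all large }m .$$
On every ordinary $X$, the function $f$ is transcendental over the ring of overconvergent $\delta_p$-modular functions.
\end{theorem}

The integers $v,n$ are given by (\ref{vn}). Our last result shows that Theorem \ref{T1} accounts for all the overconvergent elements of $I^r_{ord}$, in every genus.

\begin{theorem}\label{T3}
For any $g\ge1$ and $f\in I^r_{ord}$ the following are equivalent:

1) $f$ is overconvergent on every ordinary $X$;

2) $f$ is strictly overconvergent on every ordinary $X$;

3) $f\in I^r$.
\end{theorem}

Several ingredients have precedents. We view jet spaces inside the tube of the graph of Frobenius, a viewpoint that also appears, for $\delta_p$-characters, in Dogra and Saha \cite[\S3]{DS}. Theorem \ref{cont} is an explicit version of the classical overconvergence of the Gauss--Manin $F$-isocrystal, and its proof uses Dwork's trick \cite{Dwork}. Theorem \ref{T2} is modelled on the theorem of Coleman, Gouv\^ea and Jochnowitz that $E_2$ is not overconvergent \cite{CGJ}. The one-variable computation behind it, Proposition \ref{zprop}, is in substance about $E_2$ modulo $p^m$, which was studied by other means in \cite{CK}. Exponential growth of unit root objects is the ``logarithmic decay'' of Dwork and Sperber \cite{DwSp}; see also \cite{KM}. We use neither \cite{CGJ} nor the results of \cite{BM} in the proofs.

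\subsection{Summary of the main forms}
Here is the outcome for the five forms in the table of \cite{BS}. All of them are $\delta_\pi$-overconvergent for all $\pi$.

\medskip
\begin{center}
\begin{tabular}{||l|l|c|c||}\hline\hline
form & domain in $X_1(N)$ & overconvergent & $\nu_m$\\ \hline
$f^r$ & no cusps & yes, strictly & $\le0$\\ \hline
$f^\sharp$, $\Gamma_0(N)$ & arbitrary & yes, strictly & $\le0$\\ \hline
$f^\sharp$, $\Gamma_0(Np)$ & ordinary & yes, strictly & $\le Cm$\\ \hline
$f^\partial$ & ordinary, no cusps & no & $d_m-2$\\ \hline
$f_\partial$ & ordinary, no cusps & no & $d_m$\\ \hline
\end{tabular}
\end{center}

\subsection{Plan of the paper}
Section 2 translates the overconvergence conditions into statements about analytic continuation. Section 3 involves no jets: it recalls the Gauss--Manin crystal and expands its unit root line at a supersingular point. Theorem \ref{T1} is proved in section 4, and Theorems \ref{T2} and \ref{T3} in section 5.

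\section{Strict overconvergence: general properties}

\subsection{Jet spaces as affinoid domains}
Analytic spaces are taken in the sense of Berkovich \cite{Berk}, and $V_\eta$ is the generic fibre of $\widehat V$. A superscript $(i)$ denotes base change along $\phi^i$. For $V$ smooth over $R$ set
$$\Pi^r(V)=(V_K\times V_K^{(1)}\times\dots\times V_K^{(r)})^{an}.$$
Let $V$ be affine. After inverting $p$ in (\ref{jetalg}) we can trade $\delta_\pi^ix$ and $\delta_\pi^iG$ for $\phi^ix$ and $\phi^iG$. The algebra then becomes the coordinate ring of the above product over $K_\pi$, with $\phi^iw$ equal to the function $w^{(i)}$ on the $i$-th factor. So $\cO^r_\pi(V)[1/p]$ is the ring of functions on the affinoid domain
$$\bJ^r_\pi(V)=\{|\delta_\pi^ix_j|\le1\ \text{ for all } j \text{ and } 0\le i\le r\}\subset\Pi^r(V)\otimes K_\pi ,$$
and (\ref{incl}) is a restriction map. For general $V$ let $\bJ^r_\pi(V)$ be the union of these domains over the affine open subsets. We shall use the local product property \cite[Proposition 1.4]{char}: if $V$ is affine with \'etale coordinates $y$, then $\cO^r_p(V)=\cO(V)[\delta_py,\dots,\delta_p^ry]\,\widehat{\ }$.

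\begin{lemma}\label{dagger}
Let $V$ be affine. A function on $\bJ^r_\pi(V)$ lies in $\cO^r_\pi(V)^\dagger[1/p]$ if and only if it extends to an open neighbourhood of $\bJ^r_\pi(V)$. Moreover
$$\cO^r_p(V)^\dagger[1/p]\cap\cO^r_p(V)=\cO^r_p(V)^\dagger.$$
\end{lemma}

{\it Proof}. The affinoids $\{|\delta^i_\pi x_j|\le\rho\}$, $\rho>1$, are compact neighbourhoods of $\bJ^r_\pi(V)$ that shrink to it. Hence every open neighbourhood contains one of them. Their functions are the images of the series converging on the polydisc of radius $\rho$. This proves the first assertion.

For the second, let $p^\nu f\in\cO^r_p(V)^\dagger$ with $f\in\cO^r_p(V)$. Write $p^\nu f=w+p^\nu w'$ with $w$ in (\ref{jetalg}) and $w'\in\cO^r_p(V)^\dagger$. Then $w$ is divisible by $p^\nu$ in the completion, hence already in (\ref{jetalg}). As $\cO^r_p(V)$ has no $p$-torsion, we are done. \qed

\medskip

The {\it tube} $T^r(V)\subset\Pi^r(V)$ consists of the tuples $(P_0,\dots,P_r)$ of integral points such that the relative Frobenius takes the reduction of $P_i$ to that of $P_{i+1}$. For affine $V$ it is given by $|\phi^ix_j|\le1$ and $|\phi^{i+1}x_j-(\phi^ix_j)^p|<1$. If $V$ is proper the tube is open, being the preimage of a closed set under reduction. A morphism of smooth $R$-schemes maps tubes to tubes.

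\begin{proposition}\label{crit}
If a $\delta_p$-function extends analytically to $T^r(V)$, it is $\delta_\pi$-overconvergent for all $\pi$. If it extends to an open subset of $\Pi^r(V)$ containing $T^r(V)$, it is strictly overconvergent.
\end{proposition}

{\it Proof}. We may assume that $V$ is affine. The identity $\phi(w)-w^p=\pi\delta_\pi w$, applied to $w=\phi^ix_j$, gives $\bJ^r_\pi(V)\subset T^r(V)\otimes K_\pi$. Now use Lemma \ref{dagger}. \qed

\subsection{$\delta_p$-characters}
A $\delta_p$-character is a $\delta_p$-function on a group scheme which is a homomorphism to the additive group. The basic one on $\mathbb G_m$ is $\psi(t)=p^{-1}\log(\phi(t)/t^p)$.

\begin{proposition}\label{Gm}
Let $X/R$ be smooth and affine, and let $t\in\cO(\widehat X)^\times$ extend to an open neighbourhood $W$ of $X_\eta$ in $X_K^{an}$. Then $\psi(t)$ extends to an open set containing $T^1(X)$.
\end{proposition}

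{\it Proof}. Shrink $W$ so that $t$ is invertible on it. The logarithm converges on the open subset $\{|\phi(t)/t^p-1|<1\}$ of $W\times W^{(1)}$, which contains $T^1(X)$. \qed

\begin{proposition}\label{abel}
A $\delta_p$-character $\psi$ of order $r$ of an abelian scheme $A/R$ extends to the open set $T^r(A)$.
\end{proposition}

{\it Proof}. The domain $\bJ=\bJ^r_p(A)$ is a subgroup of $\Pi^r(A)$. The functions $p^{-n}\psi\circ[p^n]$ on the increasing domains $[p^n]^{-1}\bJ$ extend one another. It suffices to show that each compact subset of the tube lies in one of these domains.

Fix finitely many affine charts covering $A$. On our compact set we have $|\phi^{i+1}x_j-(\phi^ix_j)^p|\le\lambda$ for some $\lambda\in[|p|,1)$, in any of these charts containing the reduction of $P_0$. Let $P$ be a point of the set, with values in a complete extension of $K$. By the local product property there is a point $Q$ of $\bJ$ with $Q_0=P_0$. By induction on $i$, the coordinates of $P_i$ and $Q_i$ differ by at most $\lambda$. So each component of $P-Q$ lies in the ball of radius $\lambda$ in the formal group.

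Multiplication by $p$ sends the ball of radius $\mu$ into that of radius $\max(|p|\mu,\mu^2)$. Hence, for an $n$ depending only on $\lambda$, the components of $p^n(P-Q)$ lie in the ball of radius $|p|^r$. Take affine coordinates vanishing at the origin. Induction on $l$ gives $|\phi^i\delta_p^lx_j|\le|p|^{r-l}$ at $p^n(P-Q)$ for $i+l\le r$. So this point lies in $\bJ$, and therefore so does $p^nP$. \qed

\section{The Gauss--Manin crystal}

\subsection{Review of the crystal}\label{rev}
Let $H$ be the first de Rham cohomology of the universal abelian scheme over $Y$. It carries the Gauss--Manin connection $\nabla$ and a perfect alternating pairing $\la\ ,\ \ra$, for which the Hodge bundle $L\subset H$ is Lagrangian. The Kodaira--Spencer map $\mathrm{Sym}^2L\to\Omega^1_{Y/R}$ is an isomorphism.

A Frobenius lift $\sigma$ on an open subset of $\widehat Y$ gives a horizontal map $F_\sigma:\sigma^*H\to H$, which we also view as a $\sigma$-linear endomorphism of $H$. It satisfies
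$$F_\sigma L\subset pH,\qquad\la F_\sigma\xi,F_\sigma\xi'\ra=p\,\sigma\la\xi,\xi'\ra .$$
The maps for different lifts are related by the Taylor series of $\nabla$. Over the ordinary part of $\widehat Y$ we have $H=L\oplus U$. Here $U$ is the unit root subcrystal, a horizontal Lagrangian on which $F_\sigma:\sigma^*U\to U$ is bijective. For these facts see \cite{Dwork,Katz,FC}.

Let $\overline Y$ be $X_1(N)$, or a smooth proper toroidal compactification whose boundary $C=\overline Y\setminus Y$ has strict normal crossings relative to $R$. A {\it chart} is an affine open $W\subset\overline Y$ with \'etale coordinates $y_j$ such that each $y_j$ is either a unit or an equation of a component of $C$, and $C\cap W=\{\prod y_j=0\}$. On $\widehat W$ we use the Frobenius lift with $\sigma(y_j)=y_j^p$.

We need the standard fact that $H$ extends to a logarithmic $F$-crystal. Precisely, $H$ and its perfect pairing extend to a vector bundle on $\overline Y$, still denoted by $H$, on which $\nabla$ has logarithmic poles along $C$, and $F_\sigma$ extends over $\widehat W$ for each chart. For $g=1$ see \cite[Appendices 1, 2]{Katz}. In general this is the logarithmic crystalline cohomology of the compactified family of \cite[Chapter VI]{FC}; cf.\ \cite{MT}. By the pairing, $pF_\sigma^{-1}$ is integral.

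Take a chart on which $H$ is free, and put
$$\Theta(P,\tau)=\sum_n\ \prod_j\binom{\nabla(y_j\partial/\partial y_j)}{n_j}\Big|_P\ \tau^n .$$
This is parallel transport to $P$ from the nearby point $P'$ with $y_j(P')=y_j(P)(1+\tau_j)$.

\begin{lemma}[Dwork's trick]\label{trick}
For every $\lambda<1$, the series $\Theta$ converges uniformly for $P\in W_\eta$ and $|\tau|\le\lambda$.
\end{lemma}

{\it Proof}. The coefficient of $\tau^n$ becomes integral after multiplication by $n!$, so the claim holds for $\lambda=|p|$. Horizontality of $F_\sigma$ gives
$$\Theta(P,\tau)=F_\sigma(P)\,\Theta^{(1)}\big(\sigma P,(1+\tau)^p-1\big)\,F_\sigma(P')^{-1}.$$
The last factor has entries in $p^{-1}\cO(\widehat W)[[\tau]]$. So convergence for $|\tau|\le\lambda$ implies convergence for $\max(|p||\tau|,|\tau|^p)\le\lambda$. Iterate. \qed

\subsection{Poles at a supersingular point}\label{poles}
In this subsection $g=1$, with either kind of level structure. Let $S$ be a small affine neighbourhood of a supersingular point $s$. Choose a basis $e,e'$ of $H$ on $S$ with $e\in L$ and $\la e,e'\ra=1$, and write $E_{p-1}=he^{p-1}$. The form $E_{p-1}$ lifts the Hasse invariant, whose zeros are simple by Igusa's theorem \cite{Katz}. So we may assume that $h$ is an \'etale coordinate on $S$ and that $s$ is its only zero on the special fibre. Set $B_0=\cO(\widehat S)$.

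Let $B$ be the completion of a polynomial ring over $B_0$ in finitely many variables, some of which may be inverted. Let $\tB$ be the completion of $B[1/h]$. Then $h$ is a prime element of the Noetherian domain $B/pB$, and $B[1/p]\cap\tB=B$. For $w\in\tB[1/p]$ put
$$\nu_m(w)=\inf\{n\in\mathbb Z:\ w\in h^{-n}B[1/p]+p^m\tB\}.$$
For $w\in\tB$ this is the order of the pole of $w$ mod $p^m$. We have $\nu_{m+j}(p^jw)=\nu_m(w)$. We also have $\nu_m(w+w')\le\max(\nu_m(w),\nu_m(w'))$, with equality if the two values differ. On $\tB$ the function $\nu_1$ takes products to sums. Set
$$c_j=d_{j+1}-1=(p+1)\frac{p^j-1}{p-1}\qquad(j\ge0).$$
Then $c_0=0$, $c_{j+1}=p(c_j+1)+1$, and $c_{i+j}>c_i+c_j$ for $i,j\ge1$. Call $w$ {\it standard} if
$$w=\sum_{j\ge0}p^jh^{-c_j}w_j,\qquad w_j\in B\setminus(p,h).$$
A standard element has $\nu_m(w)=c_{m-1}=d_m-1$ for all $m\ge1$.

\begin{lemma}\label{inv}
If $w=1+\sum_{j\ge1}p^jh^{-c_j}w_j$ with $w_j\in B$, then $w^{-1}=1+\sum_{j\ge1}p^jh^{-c_j}w_j^*$. Here $w^*_j$ is a universal polynomial in $h,w_1,\dots,w_j$, and $w_j^*\equiv-w_j$ mod $h$.
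\end{lemma}

{\it Proof}. Expand the geometric series. A product of two or more terms which contributes to $p^j$ has a pole of order less than $c_j$. \qed

\medskip

Over $\tB_0$ the line $U$ has a unique generator of the form $e'+ze$.

\begin{proposition}\label{zprop}
If $S$ is small enough, $hz$ is standard. That is,
\begin{equation}\label{zexp}
z=\sum_{j\ge0}p^jh^{-d_{j+1}}z_j,\qquad z_j\in B_0\setminus(p,h).
\end{equation}
\end{proposition}

{\it Proof}. Take the Frobenius lift with $\sigma(h)=h^p$. Frobenius acts on $H/L$ mod $p$ by the Hasse invariant, so
$$F_\sigma e=p(\alpha e+\beta e'),\qquad F_\sigma e'=\mu e+(h+p\rho)e'$$
with $\alpha,\beta,\mu,\rho\in B_0$. The pairing gives $\alpha(h+p\rho)-\beta\mu=1$. Thus $\beta$ is a unit at $s$, and after shrinking $S$ it is a unit in $B_0$.

Write $F_\sigma(e'+ze)=\lambda(e'+ze)$. Comparing coefficients of $e'$, and then pairing with $F_\sigma e$, we get
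\begin{equation}\label{fix}
\lambda=h+p\rho+p\beta\sigma(z),\qquad\lambda(\alpha-\beta z)=1 .
\end{equation}
Define elements of $B_0$ recursively by $z_0=\beta^{-1}(h\alpha-1)$ and
$$w_1=\beta\sigma(z_0)+\rho h^p,\qquad w_j=\beta\sigma(z_{j-1})\ \ (j\ge2),\qquad z_j=-\beta^{-1}w_j^*\ \ (j\ge1).$$
By induction and Lemma \ref{inv}, none of them lies in $(p,h)$.

Suppose (\ref{zexp}) holds modulo $p^m$ for some $m\ge0$. Since $pd_j+1=c_j$, the first equation in (\ref{fix}) gives
$$\lambda/h\equiv1+\sum_{j=1}^mp^jh^{-c_j}w_j\mod p^{m+1}.$$
The second equation reads $hz=\beta^{-1}(h\alpha-h/\lambda)$. By Lemma \ref{inv} it gives (\ref{zexp}) modulo $p^{m+1}$. \qed

\section{Strict overconvergence of the basic $\delta_p$-modular forms}

\subsection{Review of the forms $f^r,f^\partial,f_\partial$ \cite{Barcau,BB,book}}
Locally on $Y$, the map $\phi:\cO^0_p\to\cO^1_p$ is congruent mod $p$ to any Frobenius lift $\sigma$. The crystal therefore provides a $\phi$-linear map $\Phi:H\to H\otimes\cO^1_p$, obtained from $F_\sigma$ by the Taylor series and independent of $\sigma$. It has the properties listed in \ref{rev}, with $\phi$ in place of $\sigma$. Its iterates are maps $\Phi^i:H\to H\otimes\cO^i_p$.

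We write $g$-tuples of sections of $H$ as rows, so that the pairing of two tuples is a $g\times g$ matrix. Let $\omega$ be the tautological frame of $L$ on $V$. Over the ordinary locus let $u$ be the frame of $U$ with $\la\omega,u\ra=1$. Then
\begin{equation}\label{forms}
f^r=p^{-1}\la\Phi^r\omega,\omega\ra,\qquad f^\partial=\la\omega,\Phi u\ra,\qquad f_\partial=p^{-1}\la\Phi\omega,u\ra .
\end{equation}
These are the crystalline definitions. For $g=1$ they agree with the forms of \cite{BS} up to constants in $R^\times$ \cite[Propositions 8.64, 8.66, 8.86]{book}, and such constants affect none of our statements. We have $\Phi u=uf^\partial$ and $f_\partial f^\partial=1$. Also
\begin{equation}\label{pairs}
\la\Phi^j\omega,\Phi^i\omega\ra=p^{i+1}\phi^if^{j-i}\qquad(0\le i<j).
\end{equation}

\subsection{Strict overconvergence of $f^r$}
On $\bJ^1_p(Y)$ the map $\Phi$ is an analytic family of isomorphisms $H^{(1)}_{P_1}\to H_{P_0}$. Let $\Omega\subset\Pi^1(Y)$ be the set of points $(P_0,P_1)$ that lie in $T^1(\overline Y)$ and satisfy
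\begin{equation}\label{logtube}
|\phi(y)/y^p-1|<1
\end{equation}
for a local equation $y$ of each component of $C$ through the reduction of $P_0$. Units satisfy (\ref{logtube}) on the tube, so the choice of $y$ is immaterial.

\begin{theorem}\label{cont}
The set $\Omega$ is open and contains $T^1(Y)$, and $\Phi$ extends analytically over $\Omega$.
\end{theorem}

{\it Proof}. Clearly $T^1(Y)\subset\Omega$. Cover the special fibre of $\overline Y$ by finitely many charts $W$ on which $H$ is free, and put $\tau_j=\phi(y_j)/y_j^p-1$. The set $T^1(\overline Y)\cap\Pi^1(Y)$ is open. The complement of $\Omega$ in it is the finite union of the relatively closed sets $\{P_0\in W_\eta,\ \max_j|\tau_j|\ge1\}$. So $\Omega$ is open.

Let $\Omega_W$ be the part of $\Omega$ where $P_0\in W_\eta$. There $P_1$ and $\sigma P_0$ have the same reduction, and $y_j^{(1)}(P_1)=y_j^{(1)}(\sigma P_0)(1+\tau_j)$. Since the coordinates are \'etale, $(P_0,\tau)$ identifies $\Omega_W$ with the product of $W_\eta\setminus C$ and the open unit polydisc. By Lemma \ref{trick},
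$$F_\sigma(P_0)\circ\Theta^{(1)}(\sigma P_0,\tau):H^{(1)}_{P_1}\longrightarrow H_{P_0}$$
is analytic on $\Omega_W$. On $\bJ^1_p(W\cap Y)$ it equals $\Phi$, by the definition of $\Phi$.

The maps obtained from two charts $W,W'$ thus agree on the affinoid domain $\bJ^1_p(W\cap W'\cap Y)$. The special fibre of $Y$ is dense in that of $\overline Y$. Hence, by the product description, this domain meets every connected component of the smooth space $\Omega_W\cap\Omega_{W'}$. The two maps therefore agree on the whole overlap. The $\Omega_W$ form a finite cover of $\Omega$ by closed analytic domains, so the maps glue. \qed

\begin{corollary}\label{Ir}
Every element of $I^r$ is strictly overconvergent.
\end{corollary}

{\it Proof}. Consider the points of $\Pi^r(V)$ whose images in $\Pi^r(Y)$ satisfy $(P_i,P_{i+1})\in\Omega^{(i)}$ for all $i<r$. They form an open set containing $T^r(V)$. The map $\Phi^j$ is the composite of the maps $\Phi^{(i)}$ for $i<j$, so the matrices (\ref{pairs}) with $j\le r$ are analytic on this set. Apply Proposition \ref{crit}. \qed

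\begin{remark}
For ordinary $X$ the frame $u$ is analytic on $(V_X)_\eta$. So all elements of $I^r_{ord}$ extend to $T^r(V_X)$, and are $\delta_\pi$-overconvergent for all $\pi$. For $g=1$ this is a result of \cite{BM}.
\end{remark}

\begin{remark}
On the Tate curve $f^1$ is $p^{-1}\log(\phi(q)/q^p)$, up to a unit constant. So the bound $1$ in (\ref{logtube}) cannot be increased.
\end{remark}

\subsection{Strict overconvergence of $f^\sharp$}
We now complete the proof of Theorem \ref{T1}. Assertion 1 is contained in Corollary \ref{Ir}. Assertion 4 follows from Propositions \ref{Gm}, \ref{abel} and \ref{crit}. The forms $f^\sharp$ have weight $0$, so they are pulled back from the modular curve, and it suffices to continue them there.

For a newform on $\Gamma_0(N)$, the form $f^\sharp$ is the pull-back of a $\delta_p$-character of an elliptic curve $A/R$ along a morphism $X_1(N)\to A$ \cite[\S5]{BS}. By Proposition \ref{abel} it extends to the open set $T^r(X_1(N))$. This gives assertion 2.

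For a newform on $\Gamma_0(Np)$ with $a_p=1$, the attached elliptic curve is a Tate curve $A=\mathbb G_m/q_A^{\mathbb Z}$ over $K$. Let $X\subset X_1(N)$ be ordinary, with cusps allowed. The construction of \cite[\S4.3]{BS} amounts to the composite
$$X_\eta\longrightarrow X_0(Np)^{an}\longrightarrow A^{an}.$$
The first map equips an elliptic curve with its canonical subgroup, and the second is the modular parametrization. The image lies in the identity component of the N\'eron model, which is the image of the unit circle. So the composite is given by some $t\in\cO(\widehat X)^\times$. In \cite{BS} one takes a trace from $R[\zeta_p]$ to $R$ of a constant multiple of $\psi(t)$. As $t$ is defined over $R$, the resulting form $f^\sharp$ is again a constant multiple of $\psi(t)$.

By the theorem of Katz and Lubin \cite[Chapter 3]{Katz}, \cite{Buzz}, the canonical subgroup section extends to an open neighbourhood of $X_\eta$. The annulus $|q_A|^{1/2}<|t|<|q_A|^{-1/2}$ maps isomorphically onto an open subset of $A^{an}$. Hence $t$ extends to an open neighbourhood of $X_\eta$, and Propositions \ref{Gm} and \ref{crit} give assertion 3. \qed

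\section{$\delta_p$-modular forms on the ordinary locus}

We show that an element of $I^r_{ord}$ lies in $I^r$ as soon as it does not depend on the position of $U$, and that any such dependence forces exponential growth of the poles.

\subsection{The algebra $I^r_{ord}$}
For $1\le i\le r$ put
$$a_i=\la\Phi^i\omega,u\ra,\qquad b_i=\la\Phi^i\omega,\omega\ra .$$
These are, up to sign, the coordinates of $\Phi^i\omega$ in the symplectic basis $(\omega,u)$. From $\la\Phi^i\omega,\Phi^iu\ra=p^i$ we get
\begin{equation}\label{ai}
a_i=p^i\,\phi^{i-1}(f_\partial)\cdots\phi(f_\partial)\,f_\partial .
\end{equation}
By (\ref{pairs}) and (\ref{ai}), the algebra $I^r_{ord}$ is generated by the entries of the $a_i,b_i$ and the elements $(\det a_i)^{-1}$.

Let $(\omega^\circ,u^\circ)$ be a symplectic basis of $K^{2g}$. Let $\cZ$ be the variety of linearly independent isotropic $g$-tuples $\xi$ in $K^{2g}$. It has coordinates $a=\la\xi,u^\circ\ra$ and $b=\la\xi,\omega^\circ\ra$. Let $\cZ_0$ be the open set $\det a\ne0$. Every $f\in I^r_{ord}$ can be written as
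$$f=F(a_1,b_1,\dots,a_r,b_r)=:F(a,b),\qquad F\in\cO(\cZ_0^r).$$
The stabilizer $\mathcal N$ of the tuple $\omega^\circ$ in $Sp_{2g}$ consists of the maps $u^\circ\mapsto u^\circ+\omega^\circ\theta$ with $\theta$ symmetric, and $\cZ=Sp_{2g}/\mathcal N$. The Lie algebra of $\mathcal N$ acts on $\cO(\cZ_0^r)$ through the derivations
$$D_\theta a_i=b_i\theta,\qquad D_\theta b_i=0 .$$

\begin{lemma}\label{fft}
If $D_\theta F=0$ for all symmetric $\theta$, then $F(a,b)\in I^r$.
\end{lemma}

{\it Proof}. The function $F$ is $\mathcal N$-invariant as a rational function on $\cZ^r$. The $\mathcal N$-translates of $\cZ_0^r$ cover $\cZ^r$, because some Lagrangian is transversal to $r+1$ given ones. So
$$F\in\cO(\cZ^r)^{\mathcal N}=\cO(\cZ^{r+1})^{Sp_{2g}}.$$

Let $\overline\cZ$ be the affine scheme of all isotropic $g$-tuples, cut out by $g(g-1)/2$ equations. Its locus of rank $l$ has dimension $3gl-(3l^2-l)/2$. Hence $\overline\cZ$ is a complete intersection, it is smooth along $\cZ$, and $\overline\cZ\setminus\cZ$ has codimension $2$. It is therefore normal, and $\cO(\cZ^{r+1})=\cO(\overline\cZ^{\,r+1})$.

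This ring is a quotient of the ring of polynomials in $g(r+1)$ vectors. The group $Sp_{2g}$ is reductive, and its polynomial invariants are generated by the pairings \cite{Weyl}. Thus $F$ is a polynomial in the entries of $\la\xi_j,\xi_i\ra$, $0\le i<j\le r$, where $\xi_0=\omega^\circ$. Conclude by (\ref{pairs}). \qed

\begin{lemma}\label{indep}
Let $P_0\in V(R)$ have ordinary reduction and let $0\ne F\in\cO(\cZ_0^r)$. Then $F(a,b)$ is not identically zero on the fibre of $\bJ^r_p(V)$ over $P_0$.
\end{lemma}

{\it Proof}. The fibre is a polydisc, and an affinoid domain in $\prod_{i\ge1}(V_K^{(i)})^{an}$. On it the basis $(\omega,u)$ of $H_{P_0}$ is constant. The tuple $\Phi^i\omega$ depends only on $P_1,\dots,P_i$. By horizontality, its derivative along a tangent vector $\partial$ to the $i$-th factor is $\Phi^i(\nabla_\partial\omega)$.

By the Kodaira--Spencer isomorphism, $\partial\mapsto\nabla_\partial\omega$ identifies the tangent space of $V$ with the tangent space at $\omega$ of the variety of isotropic frames. So the map from the fibre to $\cZ_0^r$ has a block triangular differential with invertible diagonal blocks. It is thus \'etale. As $\cZ_0^r$ is irreducible, the image is Zariski dense. \qed

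\subsection{Rational functions of the unit root coordinate}
We return to the notation of \ref{poles}. For an integer $\kappa\ge0$ put
$$\Lambda_\kappa=\Big\{\sum_{j\ge0}p^jh^{-\kappa j}w_j:\ w_j\in B\Big\},\qquad B^\dagger=\bigcup_\kappa\Lambda_\kappa[1/p].$$
Each $\Lambda_\kappa$ is a subring of $\tB$, in which the elements with $w_0=1$ are invertible. On $\Lambda_\kappa$ we have $\nu_m\le\kappa(m-1)$.

\begin{lemma}\label{lin}
Let $w\in\tB[1/p]$ extend to an open neighbourhood of $\{|h|=1\}$ in the generic fibre of $\mathrm{Spf}\,B$. Then $w\in B^\dagger$, and so $\nu_m(w)\le Cm$ for some $C$.
\end{lemma}

{\it Proof}. By compactness the neighbourhood contains the Laurent domain $\{|h|^\kappa\ge|p|\}$ for large $\kappa$. The functions on this domain restrict to $\Lambda_\kappa[1/p]$. \qed

\begin{proposition}\label{key}
Let $\ell_1,\dots,\ell_r\in B[1/p][Z]$ have degree at most $1$ and satisfy $\ell_i(z)\in\tB^\times$. Let $Q\in B^\dagger[Z,\ell_1^{-1},\dots,\ell_r^{-1}]$, and suppose that $Q'(z)=p^vw$ with $v\in\mathbb Z$ and $w\in\tB\setminus p\tB$. Then
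$$\nu_m(Q(z))=d_{m-v}+\nu_1(w)\quad\text{for all large }m.$$
\end{proposition}

{\it Proof}. Let $z^{[m]}$ be the sum of the terms with $j<m$ in (\ref{zexp}), and put $\kappa_m=\lceil2c_{m-1}/m\rceil$. Call a sequence $(y_m)$ in $\tB[1/p]$ {\it tame} if there is a $C$ such that $(ph)^Cy_m\in\Lambda_{\kappa_m}$ for all large $m$. Tame sequences form a ring. Since $\kappa_m\to\infty$, this ring contains the constant sequences from $B^\dagger$.

\medskip
{\it Claim 1. The sequence $z^{[m]}$ is tame.} We need $c_j\le\kappa_mj$ for $0\le j\le m-1$. This holds at both ends of the range when $m\ge2$, and $c_j$ is convex in $j$.

\medskip
{\it Claim 2. For $\ell=\ell_i$ the sequence $\ell(z^{[m]})^{-1}$ is tame.} Choose $l\ge0$ with $p^l\ell\in B[Z]$. The element $\ell(z^{[l+1]})$ is congruent to $\ell(z)$ modulo $p\tB$. So it lies in $B[1/ph]\cap\tB=B[1/h]$, and its reduction is a unit of $(B/pB)[1/h]$. As $h$ is prime in $B/pB$, it equals $\epsilon h^n(1+pw')$ with $\epsilon\in B^\times$, $n\in\mathbb Z$ and $w'\in B[1/h]$. Adding the remaining terms of $z^{[m]}$ gives, for $m>l+1$,
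$$\ell(z^{[m]})=\epsilon h^n\Big(1+\sum_{j=1}^{m-1-l}p^jw'_j\Big),\qquad w'_j\in h^{-c_{j+l}-C}B,$$
with $C$ independent of $m$. For large $m$ the inequality $c_{j+l}+C\le\kappa_mj$ holds at $j=1$ and at $j=m-1-l$. By convexity it holds in between. So the bracket is a unit of $\Lambda_{\kappa_m}$, which proves the claim.

\medskip
It follows that $Q(z^{[m]})$ is tame. Hence, for some $C$ and all large $m$,
\begin{equation}\label{small}
\nu_{m+v+1}(Q(z^{[m]}))\le C+\kappa_m(m+v+C)=(2+o(1))\,c_{m-1}.
\end{equation}

Next expand $Q$ in a Taylor series at $z$. Since the $\ell_i(z)$ are units, the $n$-th Taylor coefficient lies in $p^{-C'(n+1)}\tB$ for a fixed $C'$. Also $z-z^{[m]}\in p^m\tB$. So for large $m$ the terms of degree $\ge2$ vanish modulo $p^{m+v+1}\tB$, and
$$Q(z)\equiv Q(z^{[m]})+p^{m+v}h^{-d_{m+1}}z_mw\mod p^{m+v+1}\tB .$$
As $z_m\notin(p,h)$, the last term has $\nu_{m+v+1}=d_{m+1}+\nu_1(w)$. Now $d_{m+1}>pc_{m-1}$ and $p>2$, so this exceeds the bound (\ref{small}) for large $m$. Therefore $\nu_{m+v+1}(Q(z))=d_{m+1}+\nu_1(w)$. \qed

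\begin{corollary}\label{trans}
The element $z$ is transcendental over $B^\dagger$.
\end{corollary}

{\it Proof}. A non-zero polynomial $Q$ of least degree with $Q(z)=0$ would have $Q'(z)\ne0$. Proposition \ref{key} would then give $Q(z)\ne0$. \qed

\subsection{Proof of Theorem \ref{T2}}
Write $\omega=xe$, so that $V_S=\mathrm{Spec}\,\cO(S)[x,x^{-1}]$. Take $B=\cO^r_p(V_S)$. By the local product property it has the shape required in \ref{poles}. The ring $\tB$ is the ring of $\delta_p$-modular functions of order $r$ on $S[1/h]$, and the two definitions of $\nu_m$ agree. We have $u=x^{-1}(e'+ze)$.

\medskip
1) Write $\Phi e=p(\alpha_1e+\beta_1e')$ and $\Phi e'=\mu_1e+h_1e'$, with coefficients in $B$ and $h_1\equiv h$ mod $p$. As before $\alpha_1h_1-\beta_1\mu_1=1$, so $\beta_1\notin(p,h)$. By (\ref{forms}),
$$f_\partial=\frac{\phi(x)}{x}\cdot\frac wh,\qquad w:=h(\alpha_1-\beta_1z).$$
By Proposition \ref{zprop} the element $w$ is standard. As in (\ref{fix}) we have $(h_1+p\beta_1\phi(z))(\alpha_1-\beta_1z)=1$, so $w\equiv1$ mod $p$. We may therefore take $w_0=1$, changing $w_1$ by a multiple of $h$. By Lemma \ref{inv} the inverse $w^{-1}$ is standard too. Hence $\nu_m(f_\partial)=(d_m-1)+1$ and $\nu_m(f^\partial)=(d_m-1)-1$.

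\medskip
2) Write $f=F(a,b)$ and $D=D_1$. By Lemma \ref{fft} we have $DF\ne0$. By Lemma \ref{indep} the element $Df:=(DF)(a,b)$ is non-zero in $\tB[1/p]$. Put
$$a_i(Z)=x^{-1}\la\Phi^i\omega,e'\ra+x^{-2}b_iZ\in B[Z],\qquad\ell_i=p^{-i}a_i(Z).$$
Then $a_i(z)=a_i$, and $\ell_i(z)$ is a unit of $\tB$ by (\ref{ai}). The rational function $Q(Z)=F(a(Z),b)$ satisfies $Q(z)=f$ and $Q'(z)=x^{-2}Df$. Proposition \ref{key} gives the asserted formula, where
\begin{equation}\label{vn}
p^{-v}Df\in\tB\setminus p\tB,\qquad n=\nu_1(p^{-v}Df).
\end{equation}

Finally let $X$ be ordinary. Choose $S$ so that the special fibre of $S[1/h]$ lies in that of $X$. We may enlarge the order of the jets in $B$ without changing $Q$. By Lemmas \ref{dagger} and \ref{lin}, the overconvergent functions on $X$ restrict into $B^\dagger$. This restriction is injective, because the special fibre of $Y$ is irreducible. Since $Q$ is a non-constant rational function over the fraction field of $B^\dagger$, Corollary \ref{trans} shows that $f=Q(z)$ is transcendental over $B^\dagger$. \qed

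\subsection{Proof of Theorem \ref{T3}}
Condition 3 implies condition 2 by Corollary \ref{Ir}, and condition 2 implies condition 1 by taking $\pi=p$. For $g=1$, condition 1 implies condition 3 by Theorem \ref{T2}. So assume that $g>1$ and that $f=F(a,b)$ satisfies condition 1. We shall restrict the point $P_0$ to a curve, leaving $P_1,\dots,P_r$ free.

Choose a principally polarized abelian scheme $A_0/R$ of dimension $g-1$ with ordinary reduction and level $N$ structure. Let $\omega_0$ be a frame of its Hodge bundle and $u_0$ the dual frame of its unit root part. Take $S$ as in \ref{poles}, inside the modular curve of full level $N$, and let $E$ be the universal curve over $S$. For $\gamma\in GL_g(R)$, the abelian scheme $E\times A_0$ with the frame $(e,\omega_0)\gamma$ defines a morphism $S\to V$.

After shrinking $S$, this morphism factors through $V_{X'}$, where $X'\subset Y$ is affine, has \'etale coordinates, and trivializes $L$. Put
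$$B=\cO^r_p(V_{X'})\,\widehat\otimes_{\cO(V_{X'})}B_0 .$$
This is a completed polynomial ring over $B_0$. Let $X\subset X'$ be obtained by inverting a lift of the Hasse invariant. The locus $\{|h|=1\}$ in the generic fibre of $\mathrm{Spf}\,B$ maps to $\bJ^r_p(V_X)$. By Lemmas \ref{dagger} and \ref{lin}, the image of $f$ in $\tB[1/p]$ satisfies $\nu_m\le Cm$.

Write ${}^t$ for transposition and $\gamma^{-t}=(\gamma^{-1})^t$. Over $\tB$ we have
$$u=(e'+ze,u_0)\gamma^{-t}=u'+z\,\omega\theta,\qquad u'=(e',u_0)\gamma^{-t},\qquad\theta=\zeta\zeta^t,$$
where $\zeta$ is the first column of $\gamma^{-1}$. The tuple $u'$ is defined over $B_0$. Put
$$a_i(Z)=\la\Phi^i\omega,u'\ra+Zb_i\theta,\qquad\ell_i=p^{-ig}\det a_i(Z).$$
The polynomial $\ell_i$ has degree at most $1$, because $\theta$ has rank one. By (\ref{ai}) its value at $z$ is a unit of $\tB$. For every $Z$ the pair $(\omega,u'+Z\omega\theta)$ is a symplectic basis, so $Q(Z)=F(a(Z),b)$ is well defined. The images of $f$ and $(D_\theta F)(a,b)$ in $\tB[1/p]$ are $Q(z)$ and $Q'(z)$.

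Since $\nu_m(Q(z))\le Cm$, Proposition \ref{key} forces $Q'(z)=0$. By Lemma \ref{indep}, applied at an ordinary $R$-point of $S$, we get $D_\theta F=0$. As $\gamma$ varies, the matrices $\zeta\zeta^t$ span all symmetric matrices. Lemma \ref{fft} now gives $f\in I^r$. \qed

\begin{thebibliography}{99}

\bibitem{Barcau} M. Barcau, {\it Isogeny covariant differential modular forms and the space of elliptic curves up to isogeny}, Compositio Math. 137 (2003), 237--273.

\bibitem{BB} M. Barcau, A. Buium, {\it Siegel differential modular forms}, Int. Math. Res. Not. (2002), no. 28, 1457--1503.

\bibitem{Berk} V. Berkovich, {\it Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem{char} A. Buium, {\it Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{book} A. Buium, {\it Arithmetic differential equations}, Math. Surveys Monogr. 118, AMS, 2005.

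\bibitem{BM} A. Buium, L. E. Miller, {\it Solutions to arithmetic differential equations in algebraically closed fields}, Adv. Math. 375 (2020); arXiv:1911.00112.

\bibitem{BS} A. Buium, A. Saha, {\it Differential overconvergence}, arXiv:1104.0120.

\bibitem{Buzz} K. Buzzard, {\it Analytic continuation of overconvergent eigenforms}, J. Amer. Math. Soc. 16 (2003), 29--55.

\bibitem{CK} I. Chen, I. Kiming, {\it On the theta operator for modular forms modulo prime powers}, Mathematika 62 (2016), 321--336.

\bibitem{CGJ} R. Coleman, F. Gouv\^ea, N. Jochnowitz, {\it $E_2$, $\Theta$, and overconvergence}, Int. Math. Res. Not. (1995), no. 1, 23--41.

\bibitem{DS} N. Dogra, A. Saha, {\it Arithmetic jet spaces and the unramified Zilber--Pink conjecture for subvarieties of abelian varieties}, arXiv:2610.17325.

\bibitem{DwSp} B. Dwork, S. Sperber, {\it Logarithmic decay and overconvergence of the unit root and associated zeta functions}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 575--604.

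\bibitem{FC} G. Faltings, C.-L. Chai, {\it Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Dwork} N. Katz, {\it Travaux de Dwork}, S\'eminaire Bourbaki, expos\'e 409, Lecture Notes in Math. 317, Springer, 1973.

\bibitem{Katz} N. Katz, {\it $p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{KM} J. Kramer-Miller, {\it The monodromy of unit-root $F$-isocrystals with geometric origin}, arXiv:1812.02803.

\bibitem{MT} A. Mokrane, J. Tilouine, {\it Cohomology of Siegel varieties with $p$-adic integral coefficients and applications}, Ast\'erisque 280 (2002), 1--95.

\bibitem{Weyl} H. Weyl, {\it The classical groups}, Princeton University Press, 1946.

\end{thebibliography}
\end{document}
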